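\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Beyond the Burgess Range for Almost All Characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every large prime $q$, we show that almost all Dirichlet characters modulo $q$ have power-saving cancellation on \emph{every} interval of length at least $q^\epsilon$. Burgess's theorem requires length $q^{1/4+\epsilon}$. We obtain the same range for sums with arbitrary bounded weights, for sums with rational arguments, and for sums over shifted primes uniformly in the shift. We also prove that almost every character path is locally Brownian in all windows of $q^\epsilon$ steps at once.
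\end{abstract}

\maketitle

\section{Introduction}

For a Dirichlet character $\chi$ modulo an odd prime $q$, and integers $N$ and $H\geq 1$, consider the sum
\begin{align*}
    S_\chi(N,H)\coloneqq \sum_{N<n\leq N+H}\chi(n).
\end{align*}
A central conjecture on character sums predicts that, if $\chi$ is non-principal and $H\geq q^\epsilon$, this sum is $o(H)$ wherever the interval is placed. The purpose of this paper is to prove the conjecture for almost all characters to each prime modulus.

The strongest result for an individual non-principal character is due to Burgess \cite{burgess}, who proved that for every integer $r\geq1$,
\begin{align*}
    S_\chi(N,H)\ll_r H^{1-1/r}q^{(r+1)/4r^2}\log q .
\end{align*}
This gives cancellation for $H\geq q^{1/4+\epsilon}$. Later work has refined the logarithm and the constant (see \cite{kpt}), but the exponent $1/4$ has not moved. When $N=0$ one can go further using zero-free regions for $L(s,\chi)$, such as the half-plane recently announced in \cite{qrh}. For general $N$, even the Generalised Riemann Hypothesis is not known to help \cite{mssx}.

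Much shorter sums can be estimated on average, provided the interval is chosen \emph{before} the character \cite{bgks13,bgks14,cz,mssx}. The exceptional characters then depend on the interval, and there are $q$ intervals of each length. Such estimates leave open the possibility that every character is biased on some interval of its own. Montgomery and Vaughan \cite{mv} allow the interval to depend on $\chi$, but their bound $O(\sqrt q)$ is trivial for $H\leq\sqrt q$.

The problem can also be stated geometrically. Following Kowalski and Sawin \cite{ks}, Hussain \cite{hussain} joined the partial sums of $\chi$ by straight lines to form a \emph{character path}, and determined its limiting distribution on the scale $\sqrt q$. Neither her theorem nor Burgess's prevents every path from containing a nearly straight piece with $q^{1/5}$ steps. Our main theorem shows that typical paths contain nothing of the kind.

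\begin{theorem}\label{thm: main}
Let $q$ be an odd prime and $0<\epsilon\leq1$. For all but at most $q^{1-\epsilon/2}$ characters $\chi$ modulo $q$, the bound
\begin{align*}
    |S_\chi(N,H)|\leq 10\,Hq^{-\epsilon^2/12}
\end{align*}
holds simultaneously for all $N$ and all $H$ with $q^\epsilon\leq H\leq q$.
\end{theorem}

Here $\epsilon$ may depend on $q$. So almost all characters satisfy $\max_N|S_\chi(N,H)|=o(H)$ as soon as
\begin{align*}
    \frac{\log H}{\sqrt{\log q}}\rightarrow\infty .
\end{align*}
At a given length we can say more about the number of exceptions.

\begin{theorem}\label{thm: exceptional}
For every $\epsilon>0$ there is $\delta>0$ such that, for all odd primes $q$ and all $1\leq H\leq\sqrt q$,
\begin{align*}
    \#\Big\{\chi \bmod q:\ \max_N|S_\chi(N,H)|\geq Hq^{-\delta}\Big\}\ll_\epsilon\frac{q^{1+\epsilon}}{H^2}.
\end{align*}
\end{theorem}

For example, fix a small $\kappa>0$. In \emph{any} family of at least $q^{1/2+3\kappa}$ characters modulo $q$, almost all members have cancellation on every interval of length $q^{1/4-\kappa}$.

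Theorem \ref{thm: main} is a special case of a result with arbitrary weights. For $R=P/Q\in\F_q(X)$ in lowest terms, write $\deg R=\max(\deg P,\deg Q)$ and $\chi(R(n))=\chi(P(n))\overline{\chi}(Q(n))$.

\begin{theorem}\label{thm: weights}
Let $q$ be an odd prime and $0<\epsilon\leq1$. Let $R\in\F_q(X)$ have degree $d$ with $1\leq d<q/2$, and let $a:\F_q\to\mathbb{C}$ be any function with $|a|\leq1$. For all but at most $q^{1-\epsilon/2}$ characters $\chi$ modulo $q$,
\begin{align*}
    \bigg|\sum_{N<n\leq N+H}a(n)\chi(R(n))\bigg|\leq 10\,d\,Hq^{-\epsilon^2/12}
\end{align*}
simultaneously for all $N$ and all $H$ with $q^\epsilon\leq H\leq q$.
\end{theorem}

For $a=1$ and a general $R$, Weil's bound and completion need $H$ to exceed $\sqrt q$. Taking $R=X$ and $a$ to be the indicator function of the primes below $q$, we obtain a bound for $\sum\chi(p)$ over every subinterval of $[1,q]$ of length $q^\epsilon$. The usual bound under the Generalised Riemann Hypothesis is trivial there once $H<\sqrt N$.

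Two other problems have a threshold at $q^{1/2}$. The Paley graph conjecture predicts cancellation in $\sum_{x\in A}\sum_{b\in B}\chi(x+b)$ whenever $|A|,|B|\geq q^\epsilon$. Karatsuba proved this when one of the sets has $q^{1/2+\epsilon}$ elements (see \cite{karsurvey}), and Cochrane \cite{cochrane} recently showed that the trivial bound is strict when both have at least $10q^{2/5}$ elements. Karatsuba \cite{kar} also found cancellation in $\sum_{p\leq x}\chi(p+c)$, uniformly in $c\not\equiv0 \bmod q$, for $x\geq q^{1/2+\epsilon}$. For almost all characters we reach the range $q^\epsilon$ in the second problem, and in the first when one of the sets is prescribed.

\begin{theorem}\label{thm: double}
Fix $0<\epsilon\leq1$ and let $q$ be a sufficiently large prime.
\begin{enumerate}
\item Let $B\subseteq\F_q$ with $|B|\geq q^\epsilon$, and let $|\beta_b|\leq1$ for $b\in B$. For all but at most $q^{1-\epsilon/2}$ characters $\chi$, every set $A\subseteq\F_q$ with $|A|\geq q^\epsilon$ satisfies
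\begin{align*}
    \sum_{x\in A}\bigg|\sum_{b\in B}\beta_b\chi(x+b)\bigg|\leq 2|A||B|q^{-\epsilon^2/12}.
\end{align*}
\item For $q^\epsilon\leq x\leq q$,
\begin{align*}
    \frac{1}{q-1}\sum_{\chi\bmod q}\ \max_{(c,q)=1}\bigg|\sum_{n\leq x}\Lambda(n)\chi(n+c)\bigg|\ll_\epsilon x^{1-\epsilon/100}.
\end{align*}
\end{enumerate}
\end{theorem}

Finally, we describe what a typical character path does look like at small scales.

\begin{definition}\label{def: local path}
For integers $n$ and $h\geq1$, the \emph{local character path} at $n$ is the function of $t\in[0,1]$ given by
\begin{align*}
    W_{\chi,h}(n;t)\coloneqq\frac{1}{\sqrt h}\sum_{u=1}^h c_u(t)\chi(n+u),
\end{align*}
where $c_u(t)\coloneqq\min\{1,\max\{0,th-u+1\}\}$. It consists of the $h$ steps of the character path that follow $n$, moved to the origin and rescaled. We write $\mathcal{W}_{\chi,h}(N,H)$ for the random element of $C([0,1])$ obtained by choosing $n$ uniformly from the integers in $(N,N+H]$.
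\end{definition}

When $n$ runs over a full period, Gaussian limits for such short sums were found by Davenport and Erd\H{o}s \cite{de}, Mak and Zaharescu \cite{mz} and Lamzouri \cite{lamzouri}; see also Harper \cite{harper}. Weil's bound and completion allow $n$ to be restricted to a window of length $q^{1/2+\epsilon}$. For almost all characters, every window of length $q^\epsilon$ already shows the Gaussian law.

\begin{theorem}\label{thm: brownian}
Let $q\to\infty$ through the primes. Let $h=h(q)$ and $H=H(q)\leq q$ be positive integers with
\begin{align*}
    h\rightarrow\infty\qquad\text{and}\qquad \log h=o\left(\frac{(\log H)^2}{\log q}\right).
\end{align*}
There are sets $\mathcal{G}_q$, containing all but $o(q)$ characters modulo $q$, with the following property. For any choice of $\chi_q\in\mathcal{G}_q$ and $N_q\in\mathbb{Z}$, the processes $\mathcal{W}_{\chi_q,h}(N_q,H)$ converge weakly in $C([0,1])$ to complex Brownian motion $\mathcal{B}$, normalised by $\E|\mathcal{B}(t)|^2=t$.
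\end{theorem}

If $H$ is a fixed power of $q$, the condition is $h=q^{o(1)}$, which is the range Lamzouri obtained over the full period.

\subsection{Proof Outline}
Call a starting point $x$ \emph{bad} for $\chi$ if $\chi$ is biased on a very short interval beginning at $x$. Burgess's argument uses Weil's theorem to show that each character has $O(\sqrt q)$ bad points, and this is where the exponent $1/4$ comes from. In Section \ref{s: moments} we instead count bad pairs $(\chi,x)$. Averaging over $\chi$ replaces each Weil sum by the number of roots of a polynomial in one variable. It follows that there are $O(q)$ bad pairs.

This count is of the same size as the contribution of the principal character, and it still allows each character to have a bad point. However, a biased interval produces many bad points, because it can be shifted. So only a few characters can have one. We carry this out in Section \ref{s: intervals}, proving Theorems \ref{thm: main} and \ref{thm: weights}. Dilations produce still more bad points, which gives Theorem \ref{thm: exceptional} in Section \ref{s: exceptional}. Theorem \ref{thm: double} is proved in Section \ref{s: double} and Theorem \ref{thm: brownian} in Section \ref{s: local}. All the proofs are elementary, and none uses Weil's theorem or any information on zeros of $L$-functions.

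\begin{remark}
Taking a high moment over starting points goes back to Davenport and Erd\H{o}s \cite{de}, and the shifts and dilations are those of Burgess's method \cite[Chapter 12]{ik}. For $R=X$, the congruence in Section \ref{s: moments} was studied by Bourgain, Garaev, Konyagin and Shparlinski \cite{bgks13,bgks14}, also for almost all starting points. Root counts arising from an average over a parameter also appear in work of Breuillard and Varj\'u \cite{bv} on random walks. Our contribution is the observation that the crudest bound for the number of roots is enough to move the maximum over $N$ inside the average over $\chi$.
\end{remark}

\begin{remark}
We do not prove the conjecture for any specified character. In particular, the Legendre symbol could lie in the exceptional set. In Theorem \ref{thm: weights} exceptions really occur. Take $R=X$ and $\lfloor (q-1)/H\rfloor$ disjoint intervals of length $H$ in $[1,q-1]$, and on each of them let $a$ be the conjugate of a different character. Each of these characters then has an interval with no cancellation. When $H$ is a fixed power of $q$, Proposition \ref{prop: all intervals} gives a power saving outside $q/H^{1-\kappa}$ characters for any fixed $\kappa>0$. For general weights this is therefore essentially optimal.
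\end{remark}

\subsection*{Notation}
Throughout, $q$ is an odd prime and integers are identified with their images in $\F_q$. Every character, including the principal one, vanishes at $0$. We write $\E_\chi$ for the average over the $q-1$ characters modulo $q$, and $\overline{k}$ for the inverse of $k$ modulo $q$. As usual $e(z)=e^{2\pi iz}$, and $\Lambda$ and $\mu$ are the von Mangoldt and M\"obius functions. In exponents, $1/2r$ means $1/(2r)$.

\section{Moments over Characters and Starting Points}\label{s: moments}

All of our results come from one moment estimate.

\begin{definition}\label{def: moment}
Let $r\geq1$ be an integer, let $R\in\F_q(X)$ have degree $d$ with $1\leq d<q/2$, and let $B\subseteq\F_q$ be non-empty. Let $w:\F_q\times B\to\mathbb{C}$ be independent of $\chi$, with $|w|\leq1$. We define
\begin{align*}
    T_\chi(x)\coloneqq\frac{1}{|B|}\sum_{b\in B}w(x,b)\chi(R(x+b))
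    \qquad\text{and}\qquad
    M_\chi\coloneqq\sum_{x\in\F_q}|T_\chi(x)|^{2r}.
\end{align*}
\end{definition}

The sum over $x$ is not normalised, so $M_\chi$ is a weighted count of the bad points of $\chi$. By H\"older's inequality, every set $A\subseteq\F_q$ satisfies
\begin{align}\label{eq: holder}
    \sum_{x\in A}|T_\chi(x)|\leq |A|^{1-1/2r}M_\chi^{1/2r}.
\end{align}

\begin{proposition}\label{prop: moment}
In the setting of Definition \ref{def: moment},
\begin{align*}
    \E_\chi M_\chi\leq 2rd+\frac{r!\,q}{|B|^r}.
\end{align*}
In particular, if $|B|\geq rq^{1/r}$ then $\E_\chi M_\chi\leq 3rd$. In that case, for each $K\geq1$, all but at most $q/K$ characters satisfy
\begin{align}\label{eq: markov}
    M_\chi^{1/2r}\leq 2(dK)^{1/2r}.
\end{align}
\end{proposition}

To identify the diagonal terms we need to know that the translates of $R$ are multiplicatively independent in the following sense.

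\begin{lemma}\label{lem: diagonal}
Let $R$ be as in Definition \ref{def: moment} and let $\underline{b},\underline{c}\in\F_q^r$. If
\begin{align*}
    \prod_{i=1}^rR(X+b_i)=\prod_{i=1}^rR(X+c_i)
\end{align*}
in $\F_q(X)$, then $\underline{c}$ is a permutation of $\underline{b}$.
\end{lemma}

We first deduce the proposition from the lemma.

\begin{proof}[Proof of Proposition \ref{prop: moment}]
Write $R=P/Q$ in lowest terms. For $\underline{b},\underline{c}\in B^r$ put
\begin{align*}
    U(X)\coloneqq\prod_{i=1}^rP(X+b_i)Q(X+c_i),\qquad
    V(X)\coloneqq\prod_{i=1}^rQ(X+b_i)P(X+c_i).
\end{align*}
Expanding the power gives
\begin{align*}
    M_\chi=\frac{1}{|B|^{2r}}\sum_{\underline{b},\underline{c}\in B^r}\ \sum_{x\in\F_q}\chi(U(x))\overline{\chi}(V(x))\prod_{i=1}^rw(x,b_i)\overline{w(x,c_i)}.
\end{align*}
By orthogonality, $\E_\chi\,\chi(U(x))\overline{\chi}(V(x))$ equals $1$ if $U(x)=V(x)\neq0$, and equals $0$ otherwise. The weights are bounded by $1$ and do not depend on $\chi$, so
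\begin{align*}
    \E_\chi M_\chi\leq\frac{1}{|B|^{2r}}\sum_{\underline{b},\underline{c}\in B^r}\#\{x\in\F_q:U(x)=V(x)\}.
\end{align*}
There are at most $r!\,|B|^r$ pairs in which $\underline{c}$ is a permutation of $\underline{b}$, and each contributes $q$. For every other pair, Lemma \ref{lem: diagonal} shows that $U-V$ is a non-zero polynomial. Its degree is at most $2rd$, so it has at most $2rd$ roots. This proves the first bound.

If $|B|\geq rq^{1/r}$ then $r!\,q/|B|^r\leq1$, which gives the second. By Markov's inequality, at most $q/K$ characters have $M_\chi>3rdK$. Since $(3r)^{1/2r}<2$, the others satisfy \eqref{eq: markov}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem: diagonal}]
As $R$ is not constant, it has a zero or pole $\xi$ in an algebraic closure of $\F_q$. For $y\in\F_q$ define the integers
\begin{align*}
    \nu(y)\coloneqq\operatorname{ord}_{\xi+y}R,\qquad
    m(y)\coloneqq\#\{i:b_i=y\}-\#\{i:c_i=y\}.
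\end{align*}
Comparing the orders of the two products at $X=\xi+z$, we find that
\begin{align*}
    \sum_{y\in\F_q}m(y)\nu(z+y)=0\qquad\text{for all }z\in\F_q .
\end{align*}
Multiply by $e(z/q)$ and sum over $z$ to obtain
\begin{align*}
    \bigg(\sum_{y\in\F_q}m(y)e(-y/q)\bigg)\bigg(\sum_{y\in\F_q}\nu(y)e(y/q)\bigg)=0.
\end{align*}
The minimal polynomial of $e(\pm1/q)$ over $\mathbb{Q}$ is $1+X+\dots+X^{q-1}$. Hence one of the functions $m$ and $\nu$ is constant on $\F_q$. It is not $\nu$, because $\nu(0)\neq0$ and $\nu$ is supported on at most $2d<q$ points. So $m$ is constant. Its values sum to zero, and therefore $m=0$.
\end{proof}

\section{Cancellation in Every Interval}\label{s: intervals}

In this section $a$ and $R$ are as in Theorem \ref{thm: weights}, and
\begin{align*}
    \Sigma_\chi(N,H)\coloneqq\sum_{N<n\leq N+H}a(n)\chi(R(n)).
\end{align*}

\subsection{Shifting the Interval}
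The single quantity $M_\chi$ controls all of these sums at once.

\begin{lemma}\label{lem: shift}
Let $1\leq h\leq q$ be an integer, and define $M_\chi$ using $B=\{1,\dots,h\}$ and $w(x,b)=a(x+b)$. For every character $\chi$, every $N$ and every $1\leq H\leq q$,
\begin{align*}
    |\Sigma_\chi(N,H)|\leq M_\chi^{1/2r}H^{1-1/2r}+h+1.
\end{align*}
\end{lemma}

\begin{proof}
For $b\geq1$ we have $|\Sigma_\chi(N+b,H)-\Sigma_\chi(N,H)|\leq2b$. Averaging over $b\in B$ gives
\begin{align*}
    \bigg|\Sigma_\chi(N,H)-\sum_{N<x\leq N+H}T_\chi(x)\bigg|\leq h+1.
\end{align*}
The $H$ values of $x$ are distinct modulo $q$, so the result follows from \eqref{eq: holder}.
\end{proof}

\begin{proposition}\label{prop: all intervals}
Let $r\geq1$ be an integer and $K\geq1$. For all but at most $q/K$ characters $\chi$,
\begin{align}\label{eq: all intervals}
    |\Sigma_\chi(N,H)|\leq2(dK)^{1/2r}H^{1-1/2r}+3rq^{1/r}
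\end{align}
simultaneously for all $N$ and all $1\leq H\leq q$.
\end{proposition}

\begin{proof}
Let $h=\lceil rq^{1/r}\rceil$, so that $h+1\leq3rq^{1/r}$. If $h>q$ the bound is trivial. Otherwise we combine Lemma \ref{lem: shift} with \eqref{eq: markov}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm: main} and \ref{thm: weights}]
Put $\lambda=\epsilon\log q$. If $\epsilon\lambda\leq1$, then $10q^{-\epsilon^2/12}>1$ and there is nothing to prove. So assume that $1/\epsilon<\lambda$.

We apply Proposition \ref{prop: all intervals} with $K=q^{\epsilon/2}$ and $r=\lceil2/\epsilon\rceil\leq3/\epsilon$. Let $q^\epsilon\leq H\leq q$. The first term in \eqref{eq: all intervals} is at most
\begin{align*}
    2dH(K/H)^{1/2r}\leq2dHq^{-\epsilon/4r}\leq2dHq^{-\epsilon^2/12}.
\end{align*}
For the second term we use $9\lambda e^{-5\lambda/12}\leq108/(5e)<8$. This gives
\begin{align*}
    3rq^{1/r}\leq\frac{9}{\epsilon}q^{\epsilon/2}\leq9\lambda e^{-\lambda/2}H\leq8e^{-\lambda/12}H\leq8Hq^{-\epsilon^2/12}.
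\end{align*}
Adding the two bounds proves Theorem \ref{thm: weights}. Theorem \ref{thm: main} is the case $a=1$, $R=X$.
\end{proof}

\subsection{Powers of a Primitive Root}
We record a consequence whose statement does not involve characters.

\begin{corollary}\label{cor: roots}
Let $0<\epsilon\leq1$. For all but at most $q^{1-\epsilon/4}$ primitive roots $g$ modulo $q$, and for all intervals of integers $I,J\subseteq[1,q-1]$ with $|I|\geq q^\epsilon$,
\begin{align*}
    \#\{j\in J:\ g^j\bmod q\in I\}=\frac{|I||J|}{q-1}+O\left(|I|q^{-\epsilon^2/12}\log q\right).
\end{align*}
\end{corollary}

There are $\gg q/\log\log q$ primitive roots. So for fixed $\epsilon$ and almost all $g$, any $q^{1-\epsilon^2/13}$ consecutive powers of $g$ meet every such interval $I$.

\begin{proof}
Define $\chi_g$ by $\chi_g(g)=e(1/(q-1))$, and let $L=\lfloor q^{\epsilon/8}\rfloor$. The map $g\mapsto\chi_g$ is injective, and the map $\chi\mapsto\chi^l$ is at most $l$-to-one. Hence there are at most $L^2q^{1-\epsilon/2}\leq q^{1-\epsilon/4}$ primitive roots for which one of $\chi_g,\dots,\chi_g^L$ is exceptional in Theorem \ref{thm: main}.

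For any other $g$, we apply the Erd\H{o}s--Tur\'an inequality \cite[Chapter 1]{tenlectures} to the points $j/(q-1)$ with $g^j\bmod q\in I$. It bounds the error term by
\begin{align*}
    \ll\frac{|I|}{L+1}+\sum_{l\leq L}\frac1l\bigg|\sum_{n\in I}\chi_g^l(n)\bigg|\ll|I|q^{-\epsilon^2/12}\log q,
\end{align*}
as required.
\end{proof}

\section{The Size of the Exceptional Set}\label{s: exceptional}

For unweighted sums we can dilate an interval as well as shift it. This leads to an explicit form of Theorem \ref{thm: exceptional}.

\begin{proposition}\label{prop: exceptional}
Let $r\geq1$ be an integer, $0<\eta\leq1$ and $H\leq\sqrt q$. If $\eta H\geq8rq^{1/r}$, then
\begin{align*}
    \#\Big\{\chi:\ \max_N|S_\chi(N,H)|\geq\eta H\Big\}\leq96r^2\left(\frac2\eta\right)^{2r+1}\frac{q^{1+1/r}\log q}{H^2}.
\end{align*}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm: exceptional}]
We may assume that $\epsilon\leq1$ and that $q$ is large. We may also assume $H>q^{\epsilon/2}$, as otherwise the bound exceeds the number of characters. Take
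\begin{align*}
    r=\lceil4/\epsilon\rceil,\qquad\delta=\frac{\epsilon}{4(2r+1)},\qquad\eta=q^{-\delta}.
\end{align*}
Then $\eta H\geq q^{\epsilon/3}\geq8rq^{1/r}$. By Proposition \ref{prop: exceptional}, the number of exceptions is $O_\epsilon(q^{1+\epsilon/2}H^{-2}\log q)$.
\end{proof}

To prove the proposition we need the standard fact that the dilates of an interval rarely overlap. We include the argument for completeness.

\begin{lemma}\label{lem: overlap}
Let $H\leq\sqrt q$ and $1\leq L\leq H/4$ be integers. For $x\in\F_q$, let $\rho(x)$ be the number of pairs $(n,k)$ with $N<n\leq N+H$, $1\leq k\leq L$ and $n\equiv kx\bmod q$. Then
\begin{align*}
    \sum_x\rho(x)=HL\qquad\text{and}\qquad\sum_x\rho(x)^2\leq4HL\log q .
\end{align*}
\end{lemma}

\begin{proof}
The first identity is clear. The second sum counts the solutions of $n_1k_2\equiv n_2k_1\bmod q$. Fix $k_1,k_2$ and let $g=(k_1,k_2)$. If $(n_1,n_2)$ and $(n_1',n_2')$ are two solutions, then
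\begin{align*}
    (n_1-n_1')k_2-(n_2-n_2')k_1
\end{align*}
is a multiple of $q$ of absolute value less than $2HL<q$, so it vanishes. The two solutions therefore differ by an integer multiple of $(k_1/g,k_2/g)$. Thus the number of solutions is at most
\begin{align*}
    1+\frac{Hg}{\max(k_1,k_2)}\leq\frac{2Hg}{\max(k_1,k_2)}.
\end{align*}
Writing $k_i=gl_i$ and using symmetry,
\begin{align*}
    \sum_x\rho(x)^2\leq4H\sum_{g\leq L}\ \sum_{l_1\leq l_2\leq L/g}\frac1{l_2}\leq4HL(1+\log L)\leq4HL\log q,
\end{align*}
which proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop: exceptional}]
Let $h=\lceil rq^{1/r}\rceil$, so that $h\leq2rq^{1/r}\leq\eta H/4$. Define $T_\chi$ and $M_\chi$ using $R=X$, $w=1$ and $B=\{1,\dots,h\}$. Put $L=\lfloor\eta H/(4h)\rfloor$. Then $1\leq L\leq H/4$ and $L\geq\eta H/(8h)$.

Suppose that $|S_\chi(N,H)|\geq\eta H$ for some $N$. For $1\leq k\leq L$ and $b\in B$, shifting the interval by $kb$ changes the sum by at most $2Lh\leq\eta H/2$. We average over $k$ and $b$, and use $\chi(n+kb)=\chi(k)\chi(n\overline{k}+b)$. This gives
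\begin{align*}
    \frac{\eta HL}{2}\leq\sum_{k\leq L}\ \sum_{N<n\leq N+H}|T_\chi(n\overline{k})|=\sum_{x\in\F_q}\rho(x)|T_\chi(x)|.
\end{align*}
By H\"older's inequality and Lemma \ref{lem: overlap},
\begin{align*}
    \left(\frac{\eta HL}{2}\right)^{2r}\leq\bigg(\sum_x\rho(x)\bigg)^{2r-2}\bigg(\sum_x\rho(x)^2\bigg)M_\chi\leq4(HL)^{2r-1}(\log q)M_\chi .
\end{align*}
Consequently each character being counted satisfies
\begin{align*}
    M_\chi\geq\left(\frac\eta2\right)^{2r}\frac{HL}{4\log q}\geq\left(\frac\eta2\right)^{2r+1}\frac{H^2}{32rq^{1/r}\log q}.
\end{align*}
On the other hand, $\sum_\chi M_\chi\leq3rq$ by Proposition \ref{prop: moment}. The bound follows.
\end{proof}

\section{Double Sums and Shifted Primes}\label{s: double}

We now prove Theorem \ref{thm: double}. In a double sum the outer variable supplies many starting points, so no shifting is needed.

\begin{proof}[Proof of Theorem \ref{thm: double}(1)]
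Take $r=\lceil2/\epsilon\rceil$, $K=q^{\epsilon/2}$, $R=X$ and $w(x,b)=\beta_b$. For large $q$ we have $|B|\geq rq^{1/r}$. By \eqref{eq: holder} and \eqref{eq: markov}, all but at most $q/K$ characters satisfy
\begin{align*}
    \sum_{x\in A}|T_\chi(x)|\leq2|A|\left(\frac{K}{|A|}\right)^{1/2r}\leq2|A|q^{-\epsilon^2/12}
\end{align*}
for every $A$ with $|A|\geq q^\epsilon$. It remains to multiply by $|B|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: double}(2)]
Implied constants in this proof may depend on $\epsilon$. Let $r=\lceil6/\epsilon\rceil$ and $z=x^{1/3}$. Then $q^{1/r}\leq x^{1/6}$, so $\lfloor z\rfloor\geq rq^{1/r}$ for large $q$. Whenever $R=X$ and $|B|\geq rq^{1/r}$, Proposition \ref{prop: moment} and H\"older's inequality give
\begin{align}\label{eq: mean}
    \E_\chi M_\chi^{1/2r}\leq(3r)^{1/2r}<2 .
\end{align}
We use Vaughan's identity \cite[Chapter 13]{ik},
\begin{align*}
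    \Lambda=\Lambda_{\leq z}+\mu_{\leq z}*\log-\mu_{\leq z}*\Lambda_{\leq z}*1+\mu_{>z}*\Lambda_{>z}*1,
\end{align*}
where a subscript restricts the support of the function. The first term contributes $O(z)$ to the sum.

The function $\mu_{\leq z}*\Lambda_{\leq z}$ is supported on $[1,z^2]$ and is bounded by $\log x$. So, after partial summation, the second and third terms contribute
\begin{align}\label{eq: type one}
    \ll\log x\sum_{m\leq z^2}\ \max_{1\leq H\leq x/m}|S_\chi(c\overline{m},H)|.
\end{align}
Here we used $m<q$ and $\chi(mn+c)=\chi(m)\chi(n+c\overline{m})$. We apply Lemma \ref{lem: shift} with $a=1$, $R=X$ and $h=\lceil rq^{1/r}\rceil\ll x^{1/6}$. Since $x/m\geq x^{1/3}$, the expression \eqref{eq: type one} is
\begin{align*}
    \ll M_\chi^{1/2r}x^{1-1/6r}(\log x)^2+x^{5/6}\log x
\end{align*}
uniformly in $c$. By \eqref{eq: mean}, the average of this bound over $\chi$ is $O(x^{1-1/6r}(\log x)^2)$.

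For the fourth term, put $\beta=\Lambda_{>z}*1$. This function is supported on $n>z$ and satisfies $0\leq\beta(n)\leq\log n$. The contribution is therefore at most
\begin{align}\label{eq: type two}
    \sum_{z<m\leq z^2}\bigg|\sum_{n\leq x/m}\beta(n)\chi(c\overline{m}+n)\bigg|.
\end{align}
Let $L=\lfloor x^{1/6}\rfloor$, and divide the range of $m$ among the blocks $(Y,Y+L]$, where $Y=z,z+L,z+2L,\dots$ and $Y<z^2$. In each block we replace the condition $n\leq x/m$ by $n\leq x/Y$. For a given $m$, the number of terms added is at most
\begin{align*}
    \frac{xL}{mY}+1\ll\frac{x^{5/6}}{m},
\end{align*}
so the total error is $O(x^{5/6}(\log x)^2)$.

Let $M_{\chi,Y}$ be the moment of Definition \ref{def: moment} with $R=X$, the set $B=\{1,\dots,\lfloor x/Y\rfloor\}$ and the weights $\beta(b)/\log x$. We have $\lfloor z\rfloor\leq|B|<q$, so \eqref{eq: mean} applies. As $m$ runs over a block, the residues $c\overline{m}$ are distinct and there are at most $L$ of them. By \eqref{eq: holder}, the sum \eqref{eq: type two} is
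\begin{align*}
    \ll\log x\sum_Y\frac xY\,L^{1-1/2r}M_{\chi,Y}^{1/2r}+x^{5/6}(\log x)^2 .
\end{align*}
This bound does not depend on $c$. As $\sum_YL/Y\ll\log x$, its average over $\chi$ is $O(x^{1-1/12r}(\log x)^2)$. Finally $r\leq7/\epsilon$, so $1/(12r)\geq\epsilon/84$ and the result follows.
\end{proof}

\section{The Local Distribution of Character Paths}\label{s: local}

To prove Theorem \ref{thm: brownian}, we compare the values of $\chi$ in a window with independent random variables $Z_1,\dots,Z_h$, each uniform on the unit circle. We then establish convergence of the finite-dimensional distributions, followed by tightness.

\subsection{Bounding the Correlations}
With $h$ and $H$ as in Theorem \ref{thm: brownian}, set
\begin{align*}
    \Delta\coloneqq\frac{(\log H)^2}{\log q},\qquad
    D\coloneqq\left\lfloor\left(\frac{\Delta}{\log h}\right)^{1/2}\right\rfloor,\qquad
    \eta\coloneqq10De^{-\Delta/12}.
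\end{align*}
The hypotheses give $D\to\infty$ and $D\log h=o(\Delta)$. Hence
\begin{align}\label{eq: eta small}
    \eta h^D\rightarrow0 .
\end{align}
Also $\Delta\leq\log H\leq\log q$, so $h<q$ and $D<q/2$ for large $q$.

\begin{lemma}\label{lem: correlations}
There is a set $\mathcal{G}_q$, containing all but $o(q)$ characters, such that the following holds. For all $\chi\in\mathcal{G}_q$, all $N$, all $k,l\geq0$ with $k+l\leq D$, and all $u_1,\dots,u_k,v_1,\dots,v_l\in\{1,\dots,h\}$,
\begin{align*}
    \bigg|\frac1H\sum_{N<n\leq N+H}\prod_{i=1}^k\chi(n+u_i)\prod_{j=1}^l\overline{\chi}(n+v_j)-\E\prod_{i=1}^kZ_{u_i}\prod_{j=1}^l\overline{Z_{v_j}}\bigg|\leq\eta .
\end{align*}
\end{lemma}

\begin{proof}
Let $a(n)=0$ if $q$ divides one of the numbers $n+u_i$ or $n+v_j$, and let $a(n)=1$ otherwise. The summand equals $a(n)\chi(R(n))$, where
\begin{align*}
    R(X)=\frac{(X+u_1)\cdots(X+u_k)}{(X+v_1)\cdots(X+v_l)}.
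\end{align*}
If $\underline{v}$ is a permutation of $\underline{u}$, the expectation is $1$ and the summand is $a(n)$. The difference is then at most $D/H\leq\eta$ for every character.

Otherwise the expectation is $0$. Since $h<q$, the function $R$ is not constant, and its degree is at most $D$. We apply Theorem \ref{thm: weights} with $\epsilon=\log H/\log q$. It gives the required bound for all $N$, apart from at most $qH^{-1/2}\leq qe^{-\Delta/2}$ characters. There are at most $(D+1)^2h^D=e^{o(\Delta)}$ choices of $k$, $l$, $\underline{u}$ and $\underline{v}$, so in total we discard $o(q)$ characters.
\end{proof}

For the rest of the section we fix $\chi_q\in\mathcal{G}_q$ and $N_q\in\mathbb{Z}$, and write
\begin{align*}
    W_q\coloneqq\mathcal{W}_{\chi_q,h}(N_q,H),\qquad
    W_q^*(t)\coloneqq\frac1{\sqrt h}\sum_{u=1}^hc_u(t)Z_u .
\end{align*}

\subsection{Finite-Dimensional Distributions}

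\begin{proposition}\label{prop: fdd}
The finite-dimensional distributions of $W_q$ converge to those of $\mathcal{B}$.
\end{proposition}

\begin{proof}
The variable $W_q^*(t)$ is a sum of independent centred terms, each bounded by $h^{-1/2}$. Moreover,
\begin{align*}
    \E\,W_q^*(s)\overline{W_q^*(t)}=\frac1h\sum_{u=1}^hc_u(s)c_u(t)\rightarrow\min(s,t),\qquad\E\,W_q^*(s)W_q^*(t)=0 .
\end{align*}
By Lindeberg's central limit theorem, the finite-dimensional distributions of $W_q^*$ converge to those of $\mathcal{B}$. Expanding the power shows that $\E|W_q^*(t)|^{2k}\leq k!$ for every $k$. By uniform integrability, the mixed moments of $W_q^*$ converge to those of $\mathcal{B}$ as well.

Now fix $s_1,\dots,s_k,t_1,\dots,t_l\in[0,1]$, not necessarily distinct. For large $q$ we have $k+l\leq D$. Expanding and applying Lemma \ref{lem: correlations} to each of the $h^{k+l}$ terms gives
\begin{align*}
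    \bigg|\E\prod_{i=1}^kW_q(s_i)\prod_{j=1}^l\overline{W_q(t_j)}-\E\prod_{i=1}^kW_q^*(s_i)\prod_{j=1}^l\overline{W_q^*(t_j)}\bigg|\leq\eta h^{(k+l)/2}.
\end{align*}
This tends to $0$ by \eqref{eq: eta small}. So every mixed moment of $W_q$ converges to the corresponding moment of $\mathcal{B}$. A Gaussian vector is determined by its moments, and the proposition follows.
\end{proof}

\subsection{Tightness}
We use Kolmogorov's criterion \cite[Theorem XIII.1.8]{ry} in the following form. A sequence of continuous processes on $[0,1]$ starting at $0$ is tight if the fourth moments of their increments over $[s,t]$ are uniformly $O((t-s)^2)$.

\begin{proposition}\label{prop: tight}
For all large $q$ and all $0\leq s<t\leq1$,
\begin{align*}
    \E|W_q(t)-W_q(s)|^4\leq3(t-s)^2 .
\end{align*}
\end{proposition}

\begin{proof}
Put $\gamma_u=c_u(t)-c_u(s)$. Then $0\leq\gamma_u\leq1$ and $\sum_u\gamma_u=h(t-s)$. For large $q$ we have $D\geq4$, so Lemma \ref{lem: correlations} gives
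\begin{align*}
    \E|W_q(t)-W_q(s)|^4&\leq\frac{2}{h^2}\bigg(\sum_u\gamma_u^2\bigg)^2+\frac{\eta}{h^2}\bigg(\sum_u\gamma_u\bigg)^4\\
    &\leq2(t-s)^2+\eta h^2(t-s)^4 .
\end{align*}
By \eqref{eq: eta small}, $\eta h^2\leq1$ for large $q$.
\end{proof}

Since $W_q(0)=0$, the sequence $(W_q)$ is tight. Together with Proposition \ref{prop: fdd}, this shows that $W_q$ converges weakly to $\mathcal{B}$ in $C([0,1])$, which completes the proof of Theorem \ref{thm: brownian}.

\end{document}
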